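\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Gumbel fluctuations of the largest subcritical component in the random connection model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest components of the subcritical Poisson random connection model in a large box. For every integrable connection function, we show that their orders have fluctuations of size one, jointly described by a discretized Gumbel point process. The logarithmic law of K\"upper and Penrose follows, almost surely and with no restriction on the range. The main step is a ratio limit theorem for component orders. We also bound the second-order term of the centring.
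\end{abstract}

\tableofcontents

\section{Introduction}

The random connection model (RCM) is the graph on a Poisson process of intensity $\lambda$ in $\R^d$ in which two points $x,y$ are joined with probability $\psi(x-y)$, independently of all other pairs. Below a critical intensity $\lambda_c$, all its components are finite. Its restriction to the box $\Lambda_s=[-s/2,s/2]^d$ is called the soft random geometric graph. We are interested in the order $L_1(s)$ of the largest component of this graph when $\lambda<\lambda_c$.

K\"upper and Penrose \cite{KP} proved that if $\psi$ has bounded support, then $L_1(s)/\log s\to d/\zeta$ in probability, where $\zeta$ is the exponential decay rate of the order of a typical component. For the Gilbert graph, where $\psi$ is the indicator of a ball, this is \cite[Theorem 10.3]{P03}.

Our aim is to find the asymptotic distribution of $L_1(s)$, assuming only that $0<\int\psi<\infty$. We show in Theorem \ref{thm:main} that (i) $L_1(s)$ is close in total variation to $\lfloor b_s+Y/\zeta\rfloor$, where $Y$ is a standard Gumbel variable and $b_s$ is deterministic, and (ii) $L_1(s)/\log s\to d/\zeta$ almost surely. Item (i) holds jointly for any fixed number of largest components, and appears to be new even for the Gilbert graph. Theorem \ref{thm:second} then locates $b_s$. In particular, when $d\geq2$ and $\psi$ has bounded support, $b_s$ lies below $(d/\zeta)\log s$ by at least a multiple of $\log\log s$, and this order cannot be improved.

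The main difficulty is to show that the expected numbers of components of orders $n+1$ and $n$ have ratio tending to $e^{-\zeta}$. On lattices, such ratio limit theorems are proved by exchanging two local patterns inside a small box. For a general $\psi$, a vertex can interact with arbitrarily distant parts of its component, so a box cannot be shielded from its surroundings. Vertices of degree one are no substitute, since in the one-dimensional Gilbert graph a component has at most two of them. Instead we give the edges random labels, and add or remove leaves of the \emph{minimal spanning tree}. The number of these leaves and the rate at which they can be added are both stable under this operation, for reasons that involve no geometry.

We turn to related work. The exponential tail for the order of a subcritical component was proved for bounded support in \cite{KP}, for radially decreasing $\psi$ by Higgs \cite{Higgs}, and for all integrable $\psi$ by Chebunin and Last \cite{CL}; see also \cite{CK}. We use it as an input. K\"upper \cite{Kupper} extends the results of \cite{KP} to marked models.

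For lattice percolation, Gumbel fluctuations of the largest subcritical cluster were studied by Bazant \cite{Bazant} and proved by van der Hofstad and Redig \cite{HR}; see also van der Hofstad and Kager \cite{HK}. The route from a pattern theorem to a ratio limit theorem is due to Kesten \cite{Kesten} for self-avoiding walks and to Madras \cite{M99} for lattice clusters; see \cite{MP} for a recent refinement. We follow that general plan, and our Lemma \ref{lem:pattern} uses Madras's idea of inserting many copies of a pattern. Section \ref{sec:second} adapts three arguments for lattice trees and animals, which are credited there.

Section \ref{sec:main} gives the definitions, the main results and the tools that we quote. Section \ref{sec:ratio} proves the ratio limit theorem. We deduce Theorem \ref{thm:main} in Section \ref{sec:proof} and prove Theorem \ref{thm:second} in Section \ref{sec:second}.

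\section{Background and Main Result}\label{sec:main}

\subsection{Definitions and Overview}

Let $d\geq1$ and let $\psi:\R^d\to[0,1]$ be measurable, with $\psi(x)=\psi(-x)$ and
\[
0<I:=\int_{\R^d}\psi(x)\dd x<\infty .
\]
If $I=0$ there are no edges, and if $I=\infty$ there is no subcritical phase.

Given a countable set $X\subset\R^d$, attach independent uniform variables $U_{xy}\in[0,1]$ to its unordered pairs. The graph $\xi[X]$ has an edge $xy$ when $U_{xy}<\psi(x-y)$, and we call $U_{xy}/\psi(x-y)$ the \emph{label} of this edge. Thus, for $t\in[0,1]$, the pair $xy$ is an edge with label at most $t$ with probability $t\psi(x-y)$. Labels are almost surely distinct.

Let $\mathcal P_\lambda$ be a Poisson process of intensity $\lambda$ on $\R^d$. We write $\xi_\lambda=\xi[\mathcal P_\lambda]$ and $\xi^x_\lambda=\xi[\mathcal P_\lambda\cup\{x\}]$, and $C_x$ denotes the component of $x$ in $\xi_\lambda^x$. The origin is $o$, and $|G|$ is the number of vertices of a graph $G$.

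\begin{defi}[Criticality and volume decay rate]
Set $\lambda_c=\inf\{\lambda:\P[|C_o|=\infty]>0\}$. For $0<\lambda<\lambda_c$, put
\[
p_n=\P[|C_o|=n],\qquad q_n=\P[|C_o|\geq n],\qquad a_n=\lambda p_n/n .
\]
The \emph{volume decay rate} is $\zeta=-\lim_{n}n^{-1}\log p_n$, and we write $\rho=e^{-\zeta}$.
\end{defi}

The limit exists and lies in $(0,\infty)$ by Lemma \ref{lem:rate}. The quantity $a_n$ is the mean number of components of order $n$ per unit volume.

\begin{defi}[Components in a box]
Let $L_j(s)$ be the order of the $j$th largest component of the induced graph $\xi_\lambda\cap\Lambda_s$, or $0$ if there is none. Let $N_n(s)$ be the number of its components of order $n$, and set
\[
A_n(s)=\E N_n(s),\qquad M_n(s)=\sum_{k\geq n}A_k(s).
\]
For large $s$, define the \emph{centring} $b_s$ by
\[
n_s=\max\{n:M_n(s)\geq1\},\qquad b_s=n_s+\zeta^{-1}\log M_{n_s}(s).
\]
\end{defi}

From now on $\lambda\in(0,\lambda_c)$ is fixed. The letters $c,C$ denote positive finite constants that may change from line to line. They never depend on $n$ or $s$.

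\subsection{Main Theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose $0<\int\psi<\infty$ and $0<\lambda<\lambda_c$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. The following hold as $s\to\infty$.
\begin{enumerate}[(I)]
\item For each fixed $j$, the total variation distance between the laws of
\[
\big(L_i(s)\big)_{i\leq j}\qquad\text{and}\qquad\big(\lfloor b_s-\zeta^{-1}\log\Gamma_i\rfloor\big)_{i\leq j}
\]
tends to zero. In particular,
\[
\sup_{n\in\mathbb Z}\Big|\P[L_1(s)<n]-\exp\big(-e^{-\zeta(n-b_s)}\big)\Big|\to0 .
\]
\item We have $b_s/\log s\to d/\zeta$. Moreover $L_1(s)/\log s\to d/\zeta$ almost surely and in $\mathcal L^p$ for every $p<\infty$.
\end{enumerate}
\end{theorem}

The next result concerns the second-order term $\Delta_s:=d\log s-\zeta b_s$.

\begin{theorem}[Second-order term]\label{thm:second}
Under the assumptions of Theorem \ref{thm:main}, we have $\Delta_s\geq-C$ for large $s$, and the following hold.
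\begin{enumerate}[(I)]
\item If $\int\|x\|^\alpha\psi(x)\dd x<\infty$ for some $\alpha>0$, then
\begin{equation}\label{e:explicit}
\sup_{n\geq1}\Big|\P[L_1(s)<n]-\exp\big(-\lambda s^dq_n/n\big)\Big|\to0 .
\end{equation}
Also $\Delta_s\leq C(\log\log s)^2$ for all large $s$, and $\Delta_s\leq\frac52\log\log s+C$ along a sequence of $s$ tending to infinity.
\item If $\psi$ has bounded support, then $\Delta_s\geq\frac{d-1}{d}\log\log s-C$ for all large $s$.
\item If $\psi(x)=\|x\|^{-d}(\log\|x\|)^{-1-\alpha}$ for $\|x\|\geq e$, with $0<\alpha<1$, then $\Delta_s\geq c(\log s)^{1-\alpha}$ for all large $s$, and \eqref{e:explicit} fails.
\end{enumerate}
\end{theorem}

\begin{remark}
By (III), the centring in Theorem \ref{thm:main} cannot in general be replaced by its infinite-volume version. By (II), $L_1(s)-(d/\zeta)\log s\to-\infty$ in probability when $d\geq2$ and $\psi$ has bounded support.
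\end{remark}

\begin{remark}
For short-range $\psi$ one expects $a_n\sim Cn^{-\vartheta}\rho^n$, where $\vartheta$ is the lattice animal exponent \cite{PS}, with mean-field value $5/2$. By \eqref{e:Delta} below, this would give $\Delta_s=\vartheta\log\log s+\mathrm{const}+o(1)$. We do not prove this, nor that $\Delta_s=O(\log\log s)$ along all $s$. For bounded support, Theorem \ref{thm:second} shows that $\liminf_s\Delta_s/\log\log s$ lies in $[\frac{d-1}d,\frac52]$.
\end{remark}

\subsection{Standard Tools}

\paragraph{Sharpness.}
If $0<\int\psi<\infty$ and $\lambda<\lambda_c$, then
\begin{equation}\label{e:sharp}
\E e^{\delta|C_o|}<\infty\quad\text{for some }\delta>0 .
\end{equation}
This is the unmarked case of \cite[Theorems 1.1 and 1.2]{CL}; see also \cite{Higgs,KP}. We use subcriticality only through \eqref{e:sharp}.

\paragraph{The Mecke equation.}
For a finite set $X$ and a Borel set $W$, define
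\[
F_X(y)=1-\prod_{x\in X}(1-\psi(y-x)),\qquad V_W(X)=\int_WF_X(y)\dd y,\qquad V=V_{\R^d}.
\]
We use the same notation for a graph with vertex set $X$. The increment
\begin{equation}\label{e:incr}
V_W(X\cup\{y\})-V_W(X)=\int_W\psi(w-y)(1-F_X(w))\dd w
\end{equation}
lies in $[0,I]$ and decreases as $X$ grows. In particular $V_W$ is increasing and subadditive.

Take $W=\Lambda_s$. Let $\mu$ be the intensity measure of the components of $\xi_\lambda\cap W$, regarded as graphs with labelled edges, and let $\mu_n$ be its restriction to graphs of order $n$. The mass of $\mu_n$ is $A_n(s)$. The multivariate Mecke equation (see \cite{HHLM,CL}) gives
\begin{equation}\label{e:mu}
\int f\dd\mu_n=\frac{\lambda^n}{n!}\int_{W^n}\E\big[f(\xi[X])\ind\{\xi[X]\text{ connected}\}\big]e^{-\lambda V_W(X)}\dd x_1\cdots\mathrm dx_n ,
\end{equation}
where $X=\{x_1,\dots,x_n\}$. It also shows that, under the Palm distribution given that $G$ is a component, the rest of the graph is the RCM on a Poisson process of intensity $\lambda(1-F_G)\ind_W$.

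Let $g(X)=\P[\xi[X]\text{ is connected}]$, and let $<$ be the lexicographic order. In the whole space, the corresponding formula (see \cite{P91}) is
\begin{equation}\label{e:nu}
a_n=\lambda^n\int_{o<x_2<\dots<x_n}g(X)e^{-\lambda V(X)}\dd x_2\cdots\mathrm dx_n,\qquad X=\{o,x_2,\dots,x_n\}.
\end{equation}
We write $\nu_n$ for the measure of mass $a_n$ that this integral defines on $n$-point sets modulo translation.

\paragraph{The BK inequality.}
Add finitely many fixed points to $\mathcal P_\lambda$. For $i\leq m$, let $E_i$ be the event that there is a tree with at least $k_i$ edges whose added points form a prescribed set $S_i$. Then the probability that there are such trees, no two sharing an edge or a Poisson point, is at most $\prod_i\P[E_i]$.

This follows from the inequality of van den Berg, Kesten and Reimer: on $[0,1]^N$ with product measure, the probability that Borel events occur on disjoint sets of coordinates is at most the product of their probabilities \cite{AGH}. Indeed, restrict to a box $W$ and replace $\mathcal P_\lambda\cap W$ by $N$ independent uniform points, each present with probability $\lambda\Leb(W)/N$. A tree is certified by the states of its random points and the marks $U_{xy}$ of its edges, and these sets of coordinates are disjoint for different trees. Now let $N\to\infty$ and then $W\uparrow\R^d$. See also \cite{HHLM}.

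\section{Leaves and the ratio limit theorem}\label{sec:ratio}

\subsection{Notation}

For a finite connected graph $G$ with distinct labels, let $T(G)$ be its minimal spanning tree and let $\ell(G)$ be the number of leaves of $T(G)$. We use two familiar characterizations.
\begin{enumerate}[(T1)]
\item An edge lies outside $T(G)$ if and only if its endpoints are joined by a path of edges with smaller labels.
\item A spanning tree is $T(G)$ if and only if every other edge has a larger label than all edges of the tree path between its endpoints.
\end{enumerate}

Let $W=\Lambda_s$. For a labelled graph $H$ and $\vec y\in W^k$, let $H+\vec y$ be the random graph obtained by adding the vertices $y_1,\dots,y_k$, with fresh marks on all new pairs. Suppose $f(G,\vec y)\geq0$ vanishes unless both $G$ and $G-\vec y$ are connected. By \eqref{e:mu} and symmetry,
\begin{equation}\label{e:insert}
\int\sum_{\vec y}f(G,\vec y)\,\mu_{n+k}(\mathrm dG)
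=\lambda^k\iint_{W^k}\E f(H+\vec y,\vec y)\,e^{-\lambda(V_W(H+\vec y)-V_W(H))}\dd\vec y\,\mu_n(\mathrm dH),
\end{equation}
where the sum is over ordered $k$-tuples of distinct vertices of $G$.

\subsection{Statement of the ratio limit theorem}

\begin{theorem}[Ratio limit theorem]\label{thm:ratio}
As $n\to\infty$,
\[
\sup_{s\geq n^2}\Big|\frac{A_{n+1}(s)}{A_n(s)}-\rho\Big|\to0\qquad\text{and}\qquad\frac{p_{n+1}}{p_n}\to\rho .
\]
Moreover $q_n\sim p_n/(1-\rho)$, and $M_n(s)\sim A_n(s)/(1-\rho)$ uniformly in $s\geq4n^2$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:ratio}}

We first find the exponential order of $A_n(s)$. We then show that a typical large component has linearly many leaves, and that leaves can be added to it at a rate close to $\rho$ times their number.

\subsubsection{The volume decay rate}

The concatenation argument in the next proof is that of \cite[Theorem 10.1]{P03} and \cite{KP}, with a truncation added.

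\begin{lemma}\label{lem:rate}
The sequence $u_n=a_{n+1}/\lambda$ satisfies $u_{n+m}\geq u_nu_m$. The limit $\zeta$ exists and lies in $(0,\infty)$. For all $n$ and $s$,
\begin{equation}\label{e:upper}
q_n\leq Cn\rho^n,\qquad A_n(s)\leq M_n(s)\leq Cs^d\rho^n .
\end{equation}
For each $\eps>0$, all sufficiently large $n$ and all $s\geq n^2$,
\begin{equation}\label{e:lower}
A_n(s)\geq s^d\rho^ne^{-\eps n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_n(R)$ be the contribution to $u_n$ in \eqref{e:nu} from sets within distance $R$ of $o$. Given two sets $X$ and $Y$, translate $Y$ so that its first point is the last point of $X$. Then $g(X\cup Y)\geq g(X)g(Y)$ and $V(X\cup Y)\leq V(X)+V(Y)$. Hence
\[
u_{n+m}(R+R')\geq u_n(R)u_m(R'),
\]
and so $u_{n+m}\geq u_nu_m$. Since $u_1>0$, Fekete's lemma shows that $u_n^{1/n}$ converges to its supremum $\rho>0$, and $\rho<1$ by \eqref{e:sharp}. Thus $p_n\leq n\rho^{n-1}$, which gives the bound on $q_n$. By the Mecke equation,
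\begin{equation}\label{e:count}
nM_n(s)\leq\sum_{k\geq n}kA_k(s)\leq\lambda s^dq_n ,
\end{equation}
and \eqref{e:upper} follows.

Choose $k$ and then $R$ such that $u_k(R)\geq(\rho e^{-\eps/2})^k$ and $u_1(R)>0$. Writing $n-1=jk+i$ with $0\leq i<k$, we get
\[
u_{n-1}(nR)\geq u_k(R)^ju_1(R)^i\geq c\rho^ne^{-\eps n/2}.
\]
Since $V_W\leq V$, we have $A_n(s)\geq\lambda(s-2nR)^du_{n-1}(nR)$ when $s>2nR$. This proves \eqref{e:lower}.
\end{proof}

Call a set $S$ of graphs of order $n$, depending on $n$ and $s$, \emph{negligible} if
\[
\mu(S)\leq Cs^d\rho^ne^{-cn}
\]
for all large $n$ and all $s$. By \eqref{e:lower}, the ratio $\mu(S)/A_n(s)$ is then exponentially small in $n$, uniformly in $s\geq n^2$.

\subsubsection{There are many leaves}

\begin{lemma}\label{lem:volume}
Let $\kappa=\rho/(e^2\lambda)$. The set $\{G:|G|=n,\ V_W(G)<\kappa n\}$ is negligible. Similarly, $\nu_n(V<\kappa n)\leq C\rho^ne^{-n}$.
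\end{lemma}

\begin{proof}
Let $\mu_n'$ be the measure \eqref{e:mu} at intensity $1/\kappa$. Its mass is at most the mean number of vertices, $s^d/\kappa$. The density of $\mu_n$ with respect to $\mu'_n$ is $(\lambda\kappa)^ne^{(1/\kappa-\lambda)V_W}$, which is at most $(e\lambda\kappa)^n=\rho^ne^{-n}$ on the set in question. The same argument applies to $\nu_n$.
\end{proof}

\begin{lemma}[Pattern lemma]\label{lem:pattern}
There is $\gamma>0$ such that $\{G:|G|=n,\ \ell(G)\leq\gamma n\}$ is negligible.
\end{lemma}

\begin{proof}
We repeatedly attach three new vertices to a common old vertex, creating a branch point of the tree. There are order $n$ ways to do this, but few ways to undo it if the tree has few leaves.

Put $K=12I/\kappa$, $J=4(3K+3)$ and $t=1/J$. For $\gamma\in(0,1/3)$ to be chosen and $0\leq j\leq j_0:=\lfloor\gamma n\rfloor$, define
\[
S_j=\{G:\ |G|=n+3j,\ \ V_W(G)\geq\kappa n,\ \ \ell(G)\leq\gamma n+(2J+3)j\}.
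\]
We shall show that $\mu(S_j)\leq\mu(S_{j+1})$ for $j<j_0$. Then \eqref{e:upper} gives $\mu(S_0)\leq Cs^d\rho^{n+3j_0}$, so $S_0$ is negligible, and the result follows from Lemma \ref{lem:volume}.

\emph{Where to insert.} Fix $H\in S_j$, so that $|H|\leq2n$. Let
\[
h(y)=\sum_{v\in H}\psi(y-v),\qquad Q=\{y\in W:h(y)\leq K\},\qquad m_u=\int_Q\psi(y-u)\dd y\quad(u\in H).
\]
By Markov's inequality, $\Leb(W\setminus Q)\leq2nI/K=\kappa n/6$. Since $F_H\leq\min(h,1)$,
\[
\sum_{u\in H}m_u=\int_Qh\geq V_W(H)-\Leb(W\setminus Q)\geq5\kappa n/6 .
\]
Let $H^*$ be the set of vertices with degree at most $K$ in $T(H)$. There are at most $4n/K$ other vertices, each with $m_u\leq I$. Hence $\sum_{u\in H^*}m_u\geq\kappa n/2$, and H\"older's inequality gives
\begin{equation}\label{e:holder}
\sum_{u\in H^*}m_u^3\geq\frac{(\kappa n/2)^3}{(2n)^2}=\frac{\kappa^3n}{32}.
\end{equation}

\emph{The effect of an insertion.} Fix $u\in H^*$ and $\vec y\in Q^3$, and let $G=H+\vec y$. Consider the event that
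\begin{itemize}
\item $uy_1,uy_2,uy_3$ are edges with labels at most $t$, and
\item there are at most $J$ other new edges, all with labels greater than $t$.
\end{itemize}
The two conditions are independent. The mean number of other new edges is at most $3K+3$, so by Markov's inequality the second condition fails with probability at most $\frac14+\frac14$. The event therefore has probability at least $\frac12t^3\prod_i\psi(y_i-u)$.

Suppose that it occurs. Then $uy_i$ has the smallest label at $y_i$, so it belongs to $T(G)$ by (T1). Also by (T1), every edge of $H$ that lies in $T(G)$ lies in $T(H)$. Thus $u$ has degree at most $K+3$ in $T(G)$. The tree $T(G)$ has three more edges than $T(H)$ and uses at most $J+3$ new ones, so it omits at most $J$ edges of $T(H)$. A leaf of $T(G)$ is a new vertex, a leaf of $T(H)$, or an endpoint of an omitted edge. Hence $\ell(G)\leq\ell(H)+2J+3$, and so $G\in S_{j+1}$.

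\emph{Counting.} Define $f(G,\vec y)$ to be zero unless $G\in S_{j+1}$ and $G-\vec y$ is connected. In that case, let it be the number of vertices $u$ that have degree at most $K+3$ in $T(G)$ and are adjacent in $T(G)$ to all of $y_1,y_2,y_3$. A tree has fewer vertices of degree at least three than it has leaves. Thus the left side of \eqref{e:insert}, taken with $n+3j$ in place of $n$ and $k=3$, is at most
\[
(K+3)^3(2J+4)\gamma n\,\mu(S_{j+1}).
\]
By \eqref{e:incr} and \eqref{e:holder}, the right side is at least
\[
\tfrac1{64}\lambda^3e^{-3\lambda I}t^3\kappa^3n\,\mu(S_j).
\]
So $\mu(S_j)\leq\mu(S_{j+1})$ if $\gamma$ is small enough, depending only on $\lambda$, $I$ and $\rho$.
\end{proof}

\subsubsection{Adding and removing leaves}

For a connected graph $H$ with $|H|\geq2$, define the rate at which leaves can be added by
\[
\beta(H)=\lambda\int_W\P\big[H+y\text{ is connected and $y$ is a leaf of }T(H+y)\big]\,e^{-\lambda(V_W(H+y)-V_W(H))}\dd y .
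\]
Clearly $\beta(H)\leq\lambda I|H|$.

\begin{lemma}[Stability]\label{lem:stable}
Suppose that $|G|\geq3$, that $x$ is a leaf of $T(G)$, and that $H=G-x$. Then
\[
\ell(H)\leq\ell(G)\leq\ell(H)+1\qquad\text{and}\qquad\beta(G)\geq\beta(H)-\lambda I .
\]
\end{lemma}

\begin{proof}
By (T2), $T(H)=T(G)-x$, which gives the first claim.

For the second, realize $H+y$ as an induced subgraph of $G+y$. Suppose that $y$ is a leaf of $T(H+y)$ and that $xy$ is not an edge. Both $T(G)$ and $T(H+y)$ consist of $T(H)$ and one pendant edge, so their union is a spanning tree of $G+y$ with $y$ as a leaf. Every edge of $G+y$ lies in $G$ or in $H+y$, so this union satisfies (T2) and equals $T(G+y)$.

Therefore the probability in the definition of $\beta(G)$ is at least that in $\beta(H)$ minus $\psi(x-y)$. By \eqref{e:incr}, the exponential factor for $G$ is at least that for $H$, and both are at most $1$. Now integrate over $y$.
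\end{proof}

Let $S$ and $S'$ be sets of graphs of orders $m\geq2$ and $m+1$. Apply \eqref{e:insert} with $k=1$ and
\[
f(G,y)=\ind\{G\in S',\ y\text{ is a leaf of }T(G)\}/\ell(G).
\]
The left side is $\mu(S')$. Using Lemma \ref{lem:stable} on the right side, we obtain
\begin{align}
\mu(S')&\geq\int_S\frac{\beta}{\ell+1}\dd\mu&&\text{if adding a leaf to a graph in $S$ always gives one in $S'$,}\label{e:up}\\
\mu(S')&\leq\int_S\frac{\beta}{\ell}\dd\mu&&\text{if removing a leaf from a graph in $S'$ always gives one in $S$.}\label{e:down}
\end{align}

\begin{lemma}[Balance]\label{lem:balance}
For each $\eps\in(0,\rho)$, the set $\{G:|G|=n,\ |\beta(G)-\rho\ell(G)|\geq\eps n\}$ is negligible.
\end{lemma}

\begin{proof}
Put $Z=\beta-\rho\ell$, $B=\lambda I+1$ and $j_0=\lfloor\eps n/(2B)\rfloor$, so that $j_0\leq n/2$. By Lemma \ref{lem:stable}, adding a leaf decreases $Z$ by at most $B$. Equivalently, removing a leaf increases $Z$ by at most $B$.

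For $0\leq j\leq j_0$, let $S_j^+=\{G:|G|=n+j,\ Z(G)\geq\eps n-Bj\}$. For large $n$, on this set
\[
\frac{\beta}{\ell+1}\geq\rho+\frac{\eps n/2-1}{2n}\geq\rho+\frac\eps5 .
\]
By \eqref{e:up}, $\mu(S^+_{j+1})\geq(\rho+\eps/5)\mu(S^+_j)$ for $j<j_0$. Hence, by \eqref{e:upper},
\[
\mu(S_0^+)\leq(\rho+\eps/5)^{-j_0}\,Cs^d\rho^{n+j_0},
\]
so $S_0^+$ is negligible.

Likewise, let $S_j^-=\{G:|G|=n-j,\ Z(G)\leq-\eps n+Bj\}$ for $0\leq j\leq j_0$. On this set $\beta/\ell\leq\rho-\eps/2$. By \eqref{e:down}, $\mu(S_j^-)\leq(\rho-\eps/2)\mu(S^-_{j+1})$ for $j<j_0$. Hence
\[
\mu(S_0^-)\leq(\rho-\eps/2)^{j_0}\,Cs^d\rho^{n-j_0},
\]
so $S_0^-$ is negligible too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Applying \eqref{e:up} and \eqref{e:down} to the sets of all graphs of orders $n$ and $n+1$ gives
\[
\int\frac\beta{\ell+1}\dd\mu_n\leq A_{n+1}(s)\leq\int\frac\beta\ell\dd\mu_n .
\]
By Lemmas \ref{lem:pattern} and \ref{lem:balance}, outside a negligible set we have $\ell\geq\gamma n$ and $|\beta/\ell-\rho|\leq\eps/\gamma$. Both integrands are at most $\lambda In$ everywhere, so the negligible set contributes $o(A_n(s))$, uniformly in $s\geq n^2$. As $\eps$ is arbitrary, the first limit follows.

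By the Mecke equation,
\begin{equation}\label{e:An}
nA_n(s)=\lambda\int_{\Lambda_s}\P[\text{the component of $x$ in $\xi_\lambda^x\cap\Lambda_s$ has order }n]\dd x .
\end{equation}
Since $C_o$ is almost surely finite, $s^{-d}A_n(s)\to a_n$ as $s\to\infty$ with $n$ fixed. Hence $a_{n+1}/a_n\to\rho$, which gives the claims about $p_n$ and $q_n$.

Finally, let $s\geq4n^2$. Then $A_{k+1}(s)/A_k(s)=\rho+o(1)$ uniformly for $n\leq k\leq2n$, while $M_{2n}(s)=o(A_n(s))$ by \eqref{e:upper} and \eqref{e:lower}. Summing gives the claim about $M_n(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Poisson approximation}

We use the Palm coupling method of Barbour and Brown \cite{BB}. It requires no control on edge lengths.

\begin{lemma}\label{lem:poisson}
For all $n$ and $s$, the law of $(N_k(s))_{k\geq n}$ is within total variation distance $2\lambda^2Is^dq_n^2$ of the law of independent Poisson variables with means $(A_k(s))_{k\geq n}$.
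\end{lemma}

\begin{proof}
Regard $\Xi=(N_k(s))_{k\geq n}$ as a finite point process on $\{n,n+1,\dots\}$. Given a graph $G$, delete each vertex $y$ of $\xi_\lambda\cap\Lambda_s$ independently with probability $F_G(y)$. Let $\Xi^G$ be the process of component orders at least $n$ in what remains. By the Palm description after \eqref{e:mu}, $\Xi^G$ has the law of $\Xi-\delta_{|G|}$ given that $G$ is a component.

We have $\Xi^G=\Xi$ unless some deleted vertex lies in a component of order at least $n$. So the Mecke equation gives
\begin{equation}\label{e:couple}
\P[\Xi^G\neq\Xi]\leq\lambda q_n\int F_G(y)\dd y\leq\lambda I|G|q_n .
\end{equation}

For a configuration $\omega$ and $t\in[0,1]$, form $\omega_t$ by keeping each point with probability $t$ and adding an independent Poisson process with means $(1-t)A_k(s)$. Let $f$ take values in $[0,1]$, and write $\nabla_kf(\omega)=f(\omega+\delta_k)-f(\omega)$. Differentiating the thinning and the Poisson part separately yields
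\[
\frac{\mathrm d}{\mathrm dt}\E f(\Xi_t)=\int_{|G|\geq n}\Big(\E\nabla_{|G|}f(\Xi^G_t)-\E\nabla_{|G|}f(\Xi_t)\Big)\mu(\mathrm dG).
\]
Since $|\nabla_kf|\leq1$, the integrand is at most $2\P[\Xi^G\neq\Xi]$ in absolute value. By \eqref{e:couple} and \eqref{e:count}, the derivative is at most $2\lambda^2Is^dq_n^2$ in absolute value. Now integrate over $t\in[0,1]$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{e:upper} and \eqref{e:lower},
\begin{equation}\label{e:ns}
n_s\leq(d/\zeta)\log s+C\qquad\text{and}\qquad n_s\sim(d/\zeta)\log s .
\end{equation}
By Theorem \ref{thm:ratio}, $M_{n_s+k}(s)/M_{n_s}(s)\to\rho^k$ for each fixed $k\in\mathbb Z$. Since $M_{n_s+1}(s)<1\leq M_{n_s}(s)$, it follows that $M_{n_s}(s)$ is bounded and that $b_s=n_s+O(1)$. By the definition of $b_s$,
\begin{equation}\label{e:M}
M_n(s)\sim e^{-\zeta(n-b_s)}\qquad\text{for }n=n_s+k,\ k\text{ fixed}.
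\end{equation}

\emph{Item (I).} Fix $k\geq1$ and let $n=n_s-k$. By \eqref{e:M}, applied to each of finitely many terms and to the remaining tail,
\[
\sum_{m\geq n}\big|A_m(s)-(1-\rho)e^{-\zeta(m-b_s)}\big|\to0 .
\]
The numbers of indices $i$ with $\lfloor b_s-\zeta^{-1}\log\Gamma_i\rfloor=m$ are independent Poisson variables with means $(1-\rho)e^{-\zeta(m-b_s)}$. Also $s^dq_n^2=s^{-d+o(1)}$, by \eqref{e:upper} and \eqref{e:ns}.

By Lemma \ref{lem:poisson}, we can therefore couple the sequences $(L_i(s))_i$ and $(\lfloor b_s-\zeta^{-1}\log\Gamma_i\rfloor)_i$ so that, with probability tending to one, their terms of size at least $n$ coincide. In the second sequence, the number of such terms is Poisson with mean at least $e^{\zeta k}$. The probability that there are fewer than $j$ of them tends to zero as $k\to\infty$, uniformly in $s$. This proves (I).

\emph{Item (II).} The claim about $b_s$ follows from \eqref{e:ns}. By \eqref{e:upper} and Lemma \ref{lem:poisson},
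\[
\P[L_1(s)\geq n]\leq Cs^d\rho^n,\qquad\P[L_1(s)<n]\leq e^{-M_n(s)}+Cs^dn^2\rho^{2n}.
\]
Let $0<\eps<1/4$. Take $n=\lceil(1+\eps)(d/\zeta)\log s\rceil$ in the first bound and $n=\lceil(1-\eps)(d/\zeta)\log s\rceil$ in the second. By \eqref{e:lower}, both are $O(s^{-c})$. The Borel--Cantelli lemma gives almost sure convergence along $s=2^m$, and this extends to all $s$ because $L_1(s)$ is non-decreasing in $s$. The first bound also shows that all moments of $L_1(s)/\log s$ are bounded, which gives convergence in $\mathcal L^p$.
\end{proof}

\section{The second-order term}\label{sec:second}

To prove Theorem \ref{thm:second} we bound $a_n\rho^{-n}$ from both sides, and then compare $A_n(s)$ with $s^da_n$.

\subsection{Splitting a component}

For $k\geq0$ let $r_k=\E[|C_o|\ind\{|C_o|\geq k+1\}]$, and let $\Psi(R)=\int_{\|x\|>R}\psi(x)\dd x$. By Theorem \ref{thm:ratio}, for $k\geq1$,
\begin{equation}\label{e:orders}
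u_k\asymp a_k,\qquad q_{k+1}\asymp ka_k,\qquad r_k\asymp k^2a_k ,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below by positive constants. The following are tree-graph inequalities in the manner of Aizenman and Newman \cite{AN}.

\begin{lemma}\label{lem:split}
We have
\begin{gather}
q_{n+1}\leq\sum_{n/3\leq k\leq2n/3}r_kq_{n-k+1}\qquad(n\geq3),\label{e:two}\\
(n+1)r_n\leq\sum_{i+j+k=n}r_ir_jr_k\qquad(n\geq0),\label{e:three}\\
\P[|C_o|\geq n,\ C_o\text{ has an edge longer than }R]\leq Cn^4\rho^n\Psi(R)\qquad(n\geq2).\label{e:long}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tau_k(x)$ be the probability that, after adding both $o$ and $x$, some tree with at least $k$ edges contains them. By the Mecke equation,
\[
r_k=q_{k+1}+\lambda\int\tau_k(x)\dd x,
\]
where the first term accounts for $x=o$. In each case below we sum over the marked vertices using the Mecke equation, and then apply the BK inequality.

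A tree with $n\geq3$ edges is the union of two subtrees that share exactly one vertex and each have between $n/3$ and $2n/3$ edges. To see this, take a centroid, at which each branch has at most $(n+1)/2\leq2n/3$ edges. Use a single branch with at least $n/3$ edges if there is one, and otherwise collect branches until their total first reaches $n/3$. If $|C_o|\geq n+1$, apply this to a tree with $n$ edges containing $o$, and mark the shared vertex $x$. The subtree containing $o$ and $x$ contributes $r_k$, and the other contributes $q_{n-k+1}$. This gives \eqref{e:two}.

The left side of \eqref{e:three} is at most the expected number of pairs $(x,y)$ in $C_o$ on the event $|C_o|\geq n+1$. For such a pair, let $w$ be the median of $o,x,y$ in a spanning tree of $C_o$. Split the tree at $w$ into three subtrees, possibly trivial, that pairwise share only $w$ and contain $o$, $x$ and $y$ respectively. They have at least $i$, $j$ and $k$ edges for some $i+j+k=n$. Each of $o,x,y$ either equals $w$ or differs from the other three points. Summing over $x$, $y$ and $w$ therefore gives $r_ir_jr_k$.

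For \eqref{e:long}, take a spanning tree containing a long edge $xy$. Removing that edge leaves a tree containing $o$ and $x$, say, and a tree containing $y$. For some $k\in\{0,\dots,n-2\}$, the first has at least $k$ edges and the second has at least $n-k-1$ vertices. The mark $U_{xy}$ is used by neither tree. So the probability is at most $\lambda\Psi(R)\sum_kr_kq_{n-k-1}$, and we apply \eqref{e:upper}.
\end{proof}

The next two bounds are analogues of the bound of Janse van Rensburg \cite{JvR} and the mean-field bound of Bovier, Fr\"ohlich and Glaus \cite{BFG} for lattice trees. They hold for every integrable $\psi$.

\begin{lemma}\label{lem:anlower}
For $n\geq2$ we have $a_n\geq\rho^n\exp(-C\log^2n)$. Also $\limsup_nn^{5/2}a_n\rho^{-n}>0$.
\end{lemma}

\begin{proof}
By \eqref{e:two} and \eqref{e:orders}, $a_n\leq Cn^3\max_ka_ka_{n-k}$ for $n\geq3$, where the maximum is over $n/3\leq k\leq2n/3$. So for a large enough constant $C'$, the sequence $w_n=C'n^3a_n\rho^{-n}$ satisfies $w_n\leq\max_kw_kw_{n-k}$.

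Suppose $w_k\leq1/2$ throughout some interval $[m,3m]$. Then by induction $w_n\leq2^{-n/(3m)}$ for all $n\geq m$, contradicting $w_n^{1/n}\to1$. Thus every such interval contains some $k$ with $u_k\rho^{-k}\geq ck^{-3}$. Given $n\geq3$, take $m=\lfloor n/3\rfloor$. Then $0\leq n-k\leq4n/5$ and
\[
u_n\rho^{-n}\geq cn^{-3}\,u_{n-k}\rho^{-(n-k)}.
\]
Iterating this $O(\log n)$ times proves the first claim.

For the second, let $\chi_N(z)=\sum_{k\leq N}r_kz^{k+1}$. By \eqref{e:three}, $\chi_N'\leq\chi_N^3$ on $[1,\infty)$. Hence, for $1\leq z<1/\rho<z'$,
\[
\chi_N(z)^{-2}-\chi_N(z')^{-2}\leq2(z'-z).
\]
Let $N\to\infty$, so that $\chi_N(z')\to\infty$, and then let $z'\downarrow1/\rho$. We obtain
\[
\sum_kr_kz^{k+1}\geq\big(2(1/\rho-z)\big)^{-1/2}.
\]
This rules out $r_k\rho^{-k}=o(k^{-1/2})$, and the claim follows from \eqref{e:orders}.
\end{proof}

\subsection{Joining two components}

The next lemma is a continuum version of a bound of Madras \cite{M95}. As there, we join two components of equal order in many ways, each of which can be undone uniquely.

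\begin{lemma}\label{lem:anupper}
If $\psi$ has bounded support, then $a_n\leq Cn^{-(d-1)/d}\rho^n$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the support of the measure $\psi(x)\dd x$, a compact symmetric set. After a change on a null set, $\psi$ vanishes off $\Sigma$. The convolution $\psi*\psi$ is continuous and positive at $o$, so the continuous function $\psi*\psi*\psi$ is positive on $\Sigma$. Hence there is a closed ball $B_\delta$ about $o$ such that $\psi*\psi*\psi\geq c$ on $\Sigma+B_\delta$.

For $n$-point sets $X,Y$, let $D=X-Y+\Sigma$. If $z\notin D$, there can be no edge between $X$ and $Y+z$. Define
\begin{align*}
\Phi_1(z)&=\int F_X(w)F_{Y+z}(w)\dd w,\\
\Phi_2(z)&=\iint F_X(w)\big(1-F_{Y+z}(w)\big)\psi(w-w')F_{Y+z}(w')\big(1-F_X(w')\big)\dd w\dd w'.
\end{align*}
These are the weights of joining the two sets through one new cut vertex, and through two new vertices that form a bridge.

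A connected graph of order $2n+1$ has at most one vertex whose removal leaves two components of order $n$. A connected graph of order $2n+2$ has at most one bridge that splits it into equal halves. So each graph arises from at most two ordered choices of the parts. By \eqref{e:nu}, \eqref{e:incr} and the subadditivity of $V$,
\begin{equation}\label{e:glue}
a_{2n+i}\geq\tfrac12(\lambda e^{-\lambda I})^i\iint\Big(\int_{\R^d\setminus D}\Phi_i(z)\dd z\Big)\nu_n(\mathrm dX)\nu_n(\mathrm dY),\qquad i=1,2.
\end{equation}

If $z\in D+B_\delta$, then $y+z-x\in\Sigma+B_\delta$ for some $x\in X$ and $y\in Y$. Using $1\leq(1-a)(1-b)+a+b$ for $a,b\geq0$, we get
\[
c\leq\iint F_X(w)\psi(w-w')F_{Y+z}(w')\dd w\dd w'\leq\Phi_2(z)+2I\Phi_1(z).
\]
By the Brunn--Minkowski inequality, $\Leb((D+B_\delta)\setminus D)\geq c\Leb(D)^{(d-1)/d}$. Moreover $\Leb(D)\geq\Leb(X+\Sigma)\geq V(X)$. By Lemma \ref{lem:volume}, $V(X)\geq\kappa n$ on a set of $\nu_n$-measure at least $a_n/2$ when $n$ is large. Thus \eqref{e:glue} gives $a_{2n+1}+a_{2n+2}\geq cn^{(d-1)/d}a_n^2$, and by Theorem \ref{thm:ratio},
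\[
a_{2n}\geq cn^{(d-1)/d}a_n^2 .
\]
For a small enough $c'>0$, the sequence $v_n=c'n^{(d-1)/d}a_n\rho^{-n}$ therefore satisfies $v_{2n}\geq v_n^2$ for large $n$. Since $v_n^{1/n}\to1$, this forces $v_n\leq1$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}

The bound $\Delta_s\geq-C$ follows from \eqref{e:ns} and $b_s=n_s+O(1)$.

\paragraph{Items (I) and (II).}
Assume the moment condition, so that $\Psi(R)\leq CR^{-\alpha}$. We compare the probability in \eqref{e:An} with $p_n=\P[|C_x|=n]$. If exactly one of the two events occurs, then $|C_x|\geq n$ and some path with at most $n$ edges leads from $x$ to the complement of $\Lambda_s$. If $x$ is farther than $nR$ from that complement, the path has an edge longer than $R$. So \eqref{e:long} gives
\[
|nA_n(s)-\lambda s^dp_n|\leq CnRs^{d-1}q_n+Cs^dn^4\rho^n\Psi(R).
\]
Take $R=\sqrt s$ and recall that $p_n=\rho^ne^{o(n)}$. We find that $A_n(s)\sim s^da_n$ whenever $n\asymp\log s$. By Theorem \ref{thm:ratio}, for such $n$,
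\begin{equation}\label{e:Minf}
M_n(s)\sim\frac{s^da_n}{1-\rho}\sim\frac{\lambda s^dq_n}{n}.
\end{equation}
With \eqref{e:M} and Theorem \ref{thm:main}, this shows that the difference in \eqref{e:explicit} tends to zero at $n=n_s+k$ for each fixed $k$. Both of its terms are non-decreasing in $n$ with values in $[0,1]$, so \eqref{e:explicit} follows.

Substituting \eqref{e:Minf} into the definition of $b_s$ gives
\begin{equation}\label{e:Delta}
\Delta_s=-\log\big(a_{n_s}\rho^{-n_s}\big)+\log(1-\rho)+o(1).
\end{equation}
As $\log n_s=\log\log s+O(1)$, Lemma \ref{lem:anlower} yields $\Delta_s\leq C(\log\log s)^2$, and Lemma \ref{lem:anupper} yields (II).

By Lemma \ref{lem:anlower}, there are infinitely many $n$ with $a_n\geq cn^{-5/2}\rho^n$. For each of them, choose $s$ with $s^da_n=1-\rho$. Then $n\asymp\log s$ and $M_n(s)\to1$ by \eqref{e:Minf}, so $n_s=n+O(1)$. Now \eqref{e:Delta} gives $\Delta_s\leq\frac52\log\log s+C$ along this sequence.

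\paragraph{Item (III).}
Let $s$ be large, $n=n_s$ and $z=e^{\zeta-1/n}$, so that $z-1\geq c$. Let $G$ be a component of $\xi_\lambda\cap\Lambda_s$ of order $n$. If $\|y\|\geq\sqrt d\,s$, then $\sum_{x\in G}\psi(y-x)\leq1$, and so
\[
F_G(y)\geq\tfrac12\sum_{x\in G}\psi(y-x)\geq\tfrac12n\psi(2y).
\]
Given $\xi_\lambda\cap\Lambda_s$, the number of neighbours of $G$ outside the box is thus Poisson with mean at least $cn(\log s)^{-\alpha}$.

For each vertex of each such component, take $z$ raised to the order of its component in $\xi_\lambda$, and sum over these vertices. By the Mecke equation and the bound $p_k\leq k\rho^{k-1}$,
\[
nA_n(s)\,z^n\exp\big(cn(\log s)^{-\alpha}\big)\leq\lambda s^d\,\E z^{|C_o|}\leq Cs^dn^2 .
\]
Since $A_n(s)\geq cM_n(s)\geq c$, taking logarithms gives
\[
\Delta_s\geq c(\log s)^{1-\alpha}-C\log\log s ,
\]
which is the required bound. By Lemma \ref{lem:anlower} it follows that $s^da_{n_s}\to\infty$, and so $\exp(-\lambda s^dq_{n_s}/n_s)\to0$. On the other hand, $\P[L_1(s)<n_s]$ stays bounded away from zero by Theorem \ref{thm:main}. Hence \eqref{e:explicit} fails. \qed

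\end{document}
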